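\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SF}{\Sigma_d^{\mathcal{F}}}
\newcommand{\Pol}{\overline{\mathrm{Pol}_{d-1}^{HC}}}
\newcommand{\dbar}{\partial_{\overline{z}}}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Mating for Hyperbolic Schwarz Reflections]{A Short Proof of the Mating Theorem for Hyperbolic Schwarz Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}


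\begin{abstract} Lazebnik recently proved that the hyperbolic Schwarz reflections with connected and full filled Julia set are exactly the conformal matings of hyperbolic anti-polynomials with annular Schwarz reflections, with uniqueness in both directions. We give a short proof. One application of the maximum principle shows that an annular Schwarz reflection repels points from the unit circle. A single change of complex structure, run forwards or backwards, then gives both the decomposition and the mating. We use no straightening theorem and no removability theorem for Julia sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview.} Throughout, $\Chat$ is the Riemann sphere, $\D$ is the unit disc, $\T:=\partial\D$ and $\D^*:=\Chat\setminus\overline{\D}$.

\begin{definition} A \emph{Schwarz reflection} of a domain $\Omega\subset\Chat$ is a continuous map $\sigma:\overline{\Omega}\to\Chat$ which is anti-holomorphic in $\Omega$ and fixes every point of $\partial\Omega$. A domain having such a map is a \emph{quadrature domain}.
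\end{definition}

Under iteration of $\sigma$, some points leave $\Omega$ and the others remain forever. A mating description gives a separate model for each behavior.

\begin{example} For $a\geq2$, the image of $\D^*$ under $z\mapsto z+1/(az^2)$ is a quadrature domain. When $a=2$ its boundary has three cusps, and its Schwarz reflection is a mating of $\overline{z}^2$ with the Nielsen map of the ideal triangle group \cite{LLMM23}. When $a>2$ the boundary is smooth, and the escaping points need a different model.
\end{example}

Lazebnik \cite{Laz26} found this model, the \emph{annular Schwarz reflection}, and proved the mating description stated below as Theorems \ref{thmA} and \ref{thmB}. His proof uses four quasiconformal surgeries. The first turns $\sigma$ into an anti-rational map, after a study of the components of the preimage of $\Chat\setminus\Omega$. The second turns that map into an anti-polynomial. The third turns an annular Schwarz reflection into a Blaschke product, to show that all its orbits in $\D$ escape. The fourth builds the mating. Uniqueness is deduced from a rigidity theorem of Douady and Hubbard and from the conformal removability of hyperbolic polynomial Julia sets.

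Our proof rests on two observations. First, the annular factor can be found before any surgery is done: it is the rational map uniformizing $\Omega$, written in new coordinates (Proposition \ref{findf}). Second, the maximum principle gives an inequality (Proposition \ref{escape}) which shows at once that the orbits of this factor escape and that it has a fundamental annulus near $\T$. The factor is therefore quasiconformally conjugate near $\T$ to $\overline{z}^{d-1}$. Pulling back the complex structure by this conjugacy decomposes a Schwarz reflection, and pulling back by its inverse builds one. One elementary gluing statement gives uniqueness in both directions.

The tools are classical. Exchanging the external map of a dynamical system is an idea of Douady and Hubbard \cite[Chapter I]{DH85}; see also \cite[Section 3]{Lyu99}, and \cite{LLM24}, \cite{LMM26} for its use in matings with groups. Propositions \ref{conjugacy} and \ref{surgery} adapt their arguments, and Proposition \ref{gluing} is a case of Rickman's lemma \cite{Ric69}, \cite[Chapter I]{DH85}. We prove all three. That $\sigma^{-1}(\Omega)$ is compactly contained in $\Omega$ was exploited by Lee and Makarov \cite[Section 4]{LM16}. Expansion of circle maps induced by a Riemann map is known in related settings; see \cite[Section 8]{Prz18}. The reflection arguments in Sections \ref{plane} and \ref{weld} follow \cite{Laz26}, and the second goes back to \cite{AS76}. Our contribution is Proposition \ref{escape} and the order of the argument, which lets one surgery do the work of four.

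\subsection{Definitions and Notation.} The objects in this subsection are those of \cite{Laz26}. We fix $d\geq3$ and write
\[ m:=d-1, \qquad q(z):=\overline{z}^{\,m}. \]

\begin{definition} Let $D\subset\Chat$ be a closed round disc, $\rho$ the reflection in $\partial D$, and $r$ a rational map of degree $d$ which is univalent in a neighborhood of $D$. The domain $\Omega:=r(\interior D)$ has Schwarz reflection
\[ \sigma=\sigma_{r,D}:=r\circ\rho\circ(r|_D)^{-1}. \]
Its \emph{tile} is $T^0(\sigma):=\Chat\setminus\Omega$. The \emph{tiling set} $T(\sigma)$ consists of the points whose orbit meets the tile. The \emph{filled Julia set} is $K(\sigma):=\Chat\setminus T(\sigma)$, and $\mathcal{J}(\sigma):=\partial K(\sigma)$. We write $\sigma\in\Sigma_d$ if $K(\sigma)$ and $T(\sigma)$ are both connected, and each critical value of $\sigma$ in $K(\sigma)$ is attracted to an attracting cycle.
\end{definition}

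\begin{definition} For $0<s<1$, put $A_s:=\{s<|z|<1\}$ and $\rho_s(z):=s/\overline{z}$. The class $\mathcal{F}_d$ consists of the proper holomorphic maps $f:A_s\to\D$, for any $s$, which have degree $1$ on $\T$ and degree $d-1$ on $s\T$, and are univalent in a neighborhood of $\overline{A_{\sqrt{s}}}$. The \emph{annular Schwarz reflection} $\sigma_f$ is defined by
\[ \sigma_f\circ f=f\circ\rho_s \quad\textrm{on } \overline{A_{\sqrt{s}}}. \]
Its tile is $T^0(\sigma_f):=\D\setminus f(A_{\sqrt{s}})$. We write $\sigma_f\in\SF$ if $\sigma_f(1)=1$.
\end{definition}

\begin{notation} The class $\Pol$ consists of the complex conjugates $p$ of monic polynomials of degree $m$ such that $p$ is hyperbolic and its filled Julia set $K(p)$ is connected. The B\"ottcher coordinate of $p$ is the conformal map $\beta:\D^*\to\Chat\setminus K(p)$ with $p\circ\beta=\beta\circ q$ and $\beta(w)=w+O(1)$ at $\infty$.

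For $\sigma_f\in\SF$, we let $\mathcal{E}_f$ be the orientation-preserving homeomorphism of $\T$ with $\mathcal{E}_f\circ\sigma_f=q\circ\mathcal{E}_f$ and $\mathcal{E}_f(1)=1$. Its existence and uniqueness are proved in Section \ref{annular}.
\end{notation}

\begin{definition}\label{mating} A map $\sigma\in\Sigma_d$ is a \emph{conformal mating} of $p\in\Pol$ and $\sigma_f\in\SF$ if there are
\begin{enumerate}
\item a quasiconformal map $\psi_p$ from a neighborhood $U$ of $K(\sigma)$ onto a neighborhood $V\subset\C$ of $K(p)$, with $\psi_p(\mathcal{J}(\sigma))=\mathcal{J}(p)$ and $\dbar\psi_p=0$ a.e.\ on $K(\sigma)$, and
\item a conformal map $\psi_f:T(\sigma)\to\D$ taking $T^0(\sigma)$ onto $T^0(\sigma_f)$,
\end{enumerate}
which satisfy
\begin{enumerate}[label=(\Alph*)]
\item $\psi_p\circ\sigma=p\circ\psi_p$ near $K(\sigma)$,
\item $\psi_f\circ\sigma=\sigma_f\circ\psi_f$ on $T(\sigma)\setminus T^0(\sigma)$,
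\item $\psi_p\circ\psi_f^{-1}=\beta\circ\overline{\mathcal{E}_f}$ on $\T$.
\end{enumerate}
\end{definition}

\begin{rem}\label{meaning} Condition (C) refers to the continuous extensions of $\beta$ and $\psi_f^{-1}$ to $\T$. A connected Julia set of a hyperbolic rational map, here $p\circ p$, is locally connected \cite[Theorem 19.2]{Mil06}. By (1), so is $\mathcal{J}(\sigma)$. The extensions then exist by Carath\'eodory's theorem \cite[Theorem 17.14]{Mil06}.

Note also that (1) gives $\psi_p(K(\sigma))=K(p)$. Indeed, the connected set $\Chat\setminus K(p)$ misses the boundary of $\psi_p(K(\sigma))$ and contains a point outside $V$, so it misses $\psi_p(K(\sigma))$. Since $U\neq\Chat$, the same reasoning applies to $\psi_p^{-1}$.
\end{rem}

\begin{rem} We use the following textbook facts on quasiconformal maps; see \cite{LV73}, \cite{BF14}. They preserve null sets and obey the chain rule a.e. Every measurable $\mu$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a quasiconformal homeomorphism of $\Chat$. A continuous function in $W^{1,2}_{\mathrm{loc}}$ whose $\dbar$-derivative vanishes a.e.\ is holomorphic (Weyl's lemma). Analytic arcs are removable for quasiconformal homeomorphisms. A quasiconformal homeomorphism of $\D$ extends to a homeomorphism of $\overline{\D}$.
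\end{rem}

\subsection{Statement of Main Results} The following are Theorems A and B of \cite{Laz26}.

\begin{thmx}\label{thmA} Every $\sigma\in\Sigma_d$ is a conformal mating of some $p\in\Pol$ and some $\sigma_f\in\SF$. Both factors are determined by $\sigma$ up to M\"obius conjugacy.
\end{thmx}

\begin{thmx}\label{thmB} Every $p\in\Pol$ and $\sigma_f\in\SF$ have a conformal mating $\sigma\in\Sigma_d$. It is determined by $p$ and $\sigma_f$ up to M\"obius conjugacy.
\end{thmx}

The paper \cite{Laz26} also has a separate result on degeneration to Nielsen maps, which we do not revisit.

Section \ref{plane} finds the annular factor, and Section \ref{annular} compares it with $q$. Section \ref{tools} contains the surgery and the gluing statement. Theorem \ref{thmA} is proved in Section \ref{decompose} and Theorem \ref{thmB} in Section \ref{weld}.

\section{The dynamical plane of $\sigma$}\label{plane}

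In this section we fix $\sigma=\sigma_{r,D}\in\Sigma_d$. The definitions give $\sigma^{-1}(K(\sigma))=K(\sigma)$.

\begin{prop}\label{disc} The set $T(\sigma)$ is open and conformally equivalent to $\D$.
\end{prop}

\begin{proof} Since $r$ is univalent near $D$, the map $\sigma$ sends all points of $\overline{\Omega}$ close to $\partial\Omega$ into the tile. So $\sigma^{-1}(\Omega)$ lies in a compact set $Q\subset\Omega$, and $K(\sigma)$ is the decreasing intersection of the compact sets $\sigma^{-n}(Q)$. A point of $\Omega$ has one simple $r$-preimage in $D$, and hence $m$ preimages under $\sigma$, counted with multiplicity. Thus $K(\sigma)$ is compact and non-empty.

If $K(\sigma)$ were a single point, it would be a fixed point of local degree $m\geq2$. It would then attract a neighborhood of itself, which would lie in $K(\sigma)$, a contradiction. So $T(\sigma)$ is a domain whose complement is a non-degenerate continuum, and the Riemann mapping theorem applies.
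\end{proof}

\begin{prop}\label{findf} There are $\sigma_f\in\SF$ and $\psi_f$ satisfying (2) and (B) of Definition \ref{mating}.
\end{prop}

\begin{proof} Let $\psi:T(\sigma)\to\D$ be conformal, and put $X:=r^{-1}(T(\sigma))$. This set contains $\partial D$, and $\rho(X)=X$ because $r\circ\rho=\sigma\circ r$ on $D$. The map $r$ takes $X\cap\interior D$ conformally onto $T(\sigma)\setminus T^0(\sigma)$. This is an annulus of finite modulus, since $T^0(\sigma)$ is a closed Jordan disc. Map some $A_{\sqrt{s}}$ conformally onto $X\cap\interior D$, with $\sqrt{s}\,\T$ corresponding to $\partial D$. Reflection extends this to a conformal map $\chi:A_s\to X$ with $\chi\circ\rho_s=\rho\circ\chi$. Set
\[ f:=\psi\circ r\circ\chi:A_s\to\D. \]

Like $r:X\to T(\sigma)$, the map $f$ is proper of degree $d$. It is univalent on $A_t$ for some $t\in(s,\sqrt{s})$, and so by reflection on $\{t<|z|<1/t\}$. Its degree on $\T$ is therefore $1$, which leaves $d-1$ for $s\T$. Hence $f\in\mathcal{F}_d$. By construction $\psi(T^0(\sigma))=T^0(\sigma_f)$, and on $A_{\sqrt{s}}$ we have
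\[ \sigma_f\circ f=\psi\circ r\circ\rho\circ\chi=\psi\circ\sigma\circ\psi^{-1}\circ f. \]
Finally, $\sigma_f|_\T$ reverses orientation and so has a fixed point. Rotate $\psi$ so that this point is $1$, and put $\psi_f:=\psi$.
\end{proof}

\section{Properties of $\SF$}\label{annular}

\begin{notation}\label{defu} Fix any $\sigma_f\in\SF$. Let $A:=f(A_{\sqrt{s}})$, the annulus between $\T$ and the analytic Jordan curve $\Gamma:=f(\sqrt{s}\,\T)$. The map $\sigma_f$ fixes $\Gamma$ pointwise, sends $\T$ to $\T$, and sends $A$ into $\D$. Define $u:\overline{A}\to[0,1]$ by
\[ u(f(\zeta)):=\frac{\log|\zeta|}{\log\sqrt{s}}. \]
Then $u$ is harmonic and positive in $A$, with $u=0$ on $\T$ and $u=1$ on $\Gamma$.
\end{notation}

\begin{prop}\label{escape} There is $c\in(0,1)$ so that
\begin{equation}\label{key} u\leq c\cdot u\circ\sigma_f \quad\textrm{on } \sigma_f^{-1}(A). \end{equation}
Consequently, the orbit of every point of $\D$ meets $T^0(\sigma_f)$.
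\end{prop}

\begin{proof} Let $A':=\sigma_f^{-1}(A)$, an open subset of $A$. As $f$ is univalent near $\overline{A_{\sqrt{s}}}$, the points of $A$ close to $\Gamma$ are sent into the tile. So $c:=\sup_{A'}u<1$. The function $c\cdot u\circ\sigma_f-u$ is harmonic in $A'$ and continuous on its closure. Let $z\in\partial A'$, so that $\sigma_f(z)\in\Gamma\cup\T$. If $\sigma_f(z)\in\Gamma$, the function equals $c-u(z)\geq0$. If $\sigma_f(z)\in\T$, then $z\in\T$ and the function equals $0$. The maximum principle gives (\ref{key}).

If the orbit of $z$ stayed in $A$, we would have $0<u(z)\leq c^n$ for all $n$, which is impossible.
\end{proof}

\begin{prop}\label{conjugacy} There is a homeomorphism $h$ of $\overline{\D}$, quasiconformal in $\D$, with $h(1)=1$ and $h\circ\sigma_f=q\circ h$ near $\T$.
\end{prop}

\begin{proof} Choose $\varepsilon\in(0,1)$ so that the half-open annulus $C_0:=\{0<u\leq\varepsilon\}$ avoids the finitely many critical values of $f$. Put $C_n:=\sigma_f^{-n}(C_0)$. By (\ref{key}) we have $u\leq c^n\varepsilon$ on $C_n$. In particular $C_1\subset\interior C_0$, and so $C_{n+1}\subset\interior C_n$. Over $C_0$ the map $f$ is a $d$-fold covering with exactly one sheet in $A_{\sqrt{s}}$. Hence each $\sigma_f:C_{n+1}\to C_n$ is an $m$-fold covering.

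Every component of $C_n$ covers $C_0$, and so accumulates on $\T$. Since $C_n$ contains all points of $\D$ close to $\T$, it is connected. As a connected finite cover of $C_0$, it is a half-open annulus, bounded by $\T$ and the analytic Jordan curve $\gamma_n:=\sigma_f^{-n}(\{u=\varepsilon\})$. These curves tend to $\T$. They cut $\D$ into a closed disc $\Delta$, bounded by $\gamma_0$, and closed annuli $R_n$, bounded by $\gamma_n$ and $\gamma_{n+1}$. The circles $\gamma_n':=q^{-n}(\frac12\T)$ likewise cut $\D$ into a disc $\Delta'$ and annuli $R_n'$.

Take an orientation-preserving diffeomorphism $h:\Delta\to\Delta'$. Both $\sigma_f:\gamma_1\to\gamma_0$ and $q:\gamma_1'\to\gamma_0'$ are orientation-reversing $m$-fold coverings. So $h|_{\gamma_0}$ lifts to an orientation-preserving diffeomorphism $h:\gamma_1\to\gamma_1'$ with $q\circ h=h\circ\sigma_f$. Extend the maps on $\gamma_0$ and $\gamma_1$ to a diffeomorphism $h:R_0\to R_0'$. Inductively, lift $h:R_n\to R_n'$ through $\sigma_f$ and $q$ to $h:R_{n+1}\to R_{n+1}'$. We choose the lift which agrees with the existing $h$ at one point of $\gamma_{n+1}$, and hence on all of $\gamma_{n+1}$.

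The result is a homeomorphism of $\D$ with $h\circ\sigma_f=q\circ h$ on $C_1$. Its dilatation is bounded on $\Delta$ and $R_0$ by compactness, and lifting through anti-holomorphic maps preserves the bound. So $h$ is quasiconformal and extends to $\overline{\D}$. The point $h(1)\in\T$ is fixed by $q$, so rotation by $h(1)$ commutes with $q$. Replace $h$ by $h/h(1)$.
\end{proof}

\begin{prop}\label{rotation} An orientation-preserving homeomorphism of $\T$ which commutes with $q$ is a rotation. Hence $\mathcal{E}_f$ is unique, and $\mathcal{E}_f=h|_\T$.
\end{prop}

\begin{proof} Dividing by the value at $1$ as above, we may assume that $1$ is fixed. The lift $e:\mathbb{R}\to\mathbb{R}$ with $e(0)=0$ satisfies $e(-mx)=-me(x)$. So the finite number $\sup|e(x)-x|$ equals $m$ times itself, and is zero.
\end{proof}

\section{Surgery and gluing}\label{tools}

In this section $g$ and $\tilde{g}$ each stand for either $q:\D\to\D$ or a map $\sigma_f:A\cup\Gamma\to\D$.

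\begin{definition} Let $K\subset\Chat$ be compact and $\psi:\Chat\setminus K\to\D$ conformal. A map $S$ \emph{has external map $g$ via $\psi$} if $S$ is anti-holomorphic near $K$, $S(K)\subset K$, and off $K$ we have $S=\psi^{-1}\circ g\circ\psi$, both sides having the same domain.
\end{definition}

\begin{prop}\label{surgery} Let $S$ have external map $g$ via $\psi$. Let $h$ be a quasiconformal homeomorphism of $\D$ with $h\circ g=\tilde{g}\circ h$ near $\T$. Then there are a quasiconformal homeomorphism $\phi$ of $\Chat$ and a map $\tilde{S}$ so that:
\begin{enumerate}
\item $\dbar\phi=0$ a.e.\ on $K$, and $\phi\circ S=\tilde{S}\circ\phi$ near $K$,
\item $\tilde{S}$ has external map $\tilde{g}$ via $\tilde{\psi}:=h\circ\psi\circ\phi^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof} Let $\mu$ be the Beltrami coefficient of $h\circ\psi$ off $K$, and $0$ on $K$. Let $\phi$ have Beltrami coefficient $\mu$, so that $\tilde{\psi}$ is conformal. Define
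\[ \tilde{S}:=\begin{cases} \phi\circ S\circ\phi^{-1} & \textrm{on } \phi(K), \\ \tilde{\psi}^{-1}\circ\tilde{g}\circ\tilde{\psi} & \textrm{off } \phi(K), \textrm{ where defined.} \end{cases} \]
Since $h\circ g=\tilde{g}\circ h$ near $\T$, the first formula holds in a whole neighborhood of $\phi(K)$. So the complex conjugate of $\tilde{S}$ is quasiregular there. Its $\dbar$-derivative vanishes off $\phi(K)$ by the second formula. It vanishes a.e.\ on $\phi(K)$ by the chain rule, because $\mu=0$ on $K$ and $S(K)\subset K$. By Weyl's lemma, $\tilde{S}$ is anti-holomorphic near $\phi(K)$.
\end{proof}

\begin{prop}\label{gluing} Let $\alpha,\tilde{\alpha}:\overline{\D}\to\Chat$ be continuous, and univalent in $\D$. Put $K:=\Chat\setminus\alpha(\D)$ and $\tilde{K}:=\Chat\setminus\tilde{\alpha}(\D)$. Let $H$ be quasiconformal near $K$, with $H(K)=\tilde{K}$ and $\dbar H=0$ a.e.\ on $K$. If $H\circ\alpha=\tilde{\alpha}$ on $\T$, then
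\[ M:=\begin{cases} H & \textrm{on } K, \\ \tilde{\alpha}\circ\alpha^{-1} & \textrm{off } K \end{cases} \]
is a M\"obius transformation.
\end{prop}

\begin{proof} The map $M$ is a bijection of $\Chat$. Its restriction to $K$ is continuous. So is its restriction to $\alpha(\overline{\D})$, since $M\circ\alpha=\tilde{\alpha}$ on the compact set $\overline{\D}$. Thus $M$ is a homeomorphism, and it remains to show that it is holomorphic near $K$.

We may assume $\alpha(0)=\tilde{\alpha}(0)=\infty$. Take a bounded open set $U\supset K$ with $H\in W^{1,2}(U)$. The integral of $|M'|^2$ over $U\setminus K$ is the area of $M(U\setminus K)$, which is finite. Let $v$ be the real or the imaginary part of $M-H$. Then $v$ is continuous in $U$, vanishes on $K$, and belongs to $W^{1,2}(U\setminus K)$. For $\delta>0$, the function
\[ v_\delta:=\operatorname{sign}(v)\max(|v|-\delta,0) \]
vanishes near $K$. So it belongs to $W^{1,2}(U)$, with gradient $\mathbf{1}_{\{|v|>\delta\}}\nabla v$. As $\delta\to0$, we have $v_\delta\to v$ uniformly, and the gradients converge in $L^2(U)$ to a limit which vanishes on $K$. Hence $M\in W^{1,2}(U)$, and $\dbar M=\dbar H=0$ a.e.\ on $K$. Off $K$ we also have $\dbar M=0$, so Weyl's lemma applies.
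\end{proof}

\section{Decomposing $\sigma$ into $\sigma_f$, $p$}\label{decompose}

\begin{proof}[Proof of Theorem \ref{thmA}] \emph{Existence.} By Proposition \ref{findf}, the map $\sigma$ has an external map $\sigma_f\in\SF$ via $\psi_f$. Apply Proposition \ref{surgery} with the map $h$ of Proposition \ref{conjugacy}. We obtain $\phi$, and a map $p$ having external map $q$ via $\tilde{\psi}=h\circ\psi_f\circ\phi^{-1}$. Since $q$ is defined in all of $\D$, the map $p$ is anti-holomorphic on $\Chat$.

Normalize $\phi$ by a M\"obius map so that $\beta(w):=\tilde{\psi}^{-1}(1/w)=w+O(1)$ at $\infty$. From $p\circ\beta=\beta\circ q$ and the invariance of $\phi(K(\sigma))$ we see that $p^{-1}(\infty)=\{\infty\}$, and that $p(z)\sim\overline{z}^{\,m}$ at $\infty$. So $p$ is the conjugate of a monic polynomial of degree $m$, with connected filled Julia set $\phi(K(\sigma))$ and B\"ottcher coordinate $\beta$. All finite critical points of $p$ lie in $K(p)$. A topological conjugacy preserves critical points, attracting cycles and convergence to them. Therefore $p\in\Pol$.

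Let $\psi_p$ be the restriction of $\phi$ to $\phi^{-1}(\C)$. Conditions (1), (2), (A) and (B) of Definition \ref{mating} hold by construction. Moreover,
\begin{equation}\label{match} \psi_p\circ\psi_f^{-1}(z)=\beta\big(1/h(z)\big) \quad\textrm{for } z\in\D \textrm{ near } \T. \end{equation}
On $\T$ we have $1/h=\overline{\mathcal{E}_f}$, so letting $|z|\to1$ gives (C).

\emph{Uniqueness.} Suppose $\sigma$ is a mating of $p$, $\sigma_f$ and also of $\tilde{p}$, $\sigma_{\tilde{f}}$. We mark the data of the second mating with tildes. By (B), the automorphism $N:=\tilde{\psi}_f\circ\psi_f^{-1}$ of $\D$ is a M\"obius conjugacy from $\sigma_f$ to $\sigma_{\tilde{f}}$. Proposition \ref{rotation} then gives $\mathcal{E}_{\tilde{f}}\circ N=\omega\,\mathcal{E}_f$ for some $\omega\in\T$. Put $H:=\tilde{\psi}_p\circ\psi_p^{-1}$. Using (C) for each mating, we have on $\T$
\[ H\circ\beta\circ\overline{\mathcal{E}_f}=\tilde{\psi}_p\circ\psi_f^{-1}=\tilde{\psi}_p\circ\tilde{\psi}_f^{-1}\circ N=\tilde{\beta}\circ\overline{\omega\,\mathcal{E}_f}. \]
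So Proposition \ref{gluing} applies with $\alpha(z):=\beta(1/z)$ and $\tilde{\alpha}(z):=\tilde{\beta}(1/(\omega z))$. It gives a M\"obius map $M$ equal to $H$ on $K(p)$. By (A), the identity $M\circ p=\tilde{p}\circ M$ holds on the infinite set $K(p)$, and hence everywhere.
\end{proof}

\section{Welding $\sigma_f$, $p$}\label{weld}

\begin{proof}[Proof of Theorem \ref{thmB}] \emph{Existence.} The map $p$ has external map $q$ via $1/\beta^{-1}$. Apply Proposition \ref{surgery}, now with the inverse of the map $h$ of Proposition \ref{conjugacy}. We obtain $\phi$, and a map $\sigma$ having external map $\sigma_f$ via
\[ \psi_f:=h^{-1}\circ(1/\beta^{-1})\circ\phi^{-1}. \]

We check that $\sigma\in\Sigma_d$. The domain $\Omega:=\Chat\setminus\psi_f^{-1}(T^0(\sigma_f))$ is bounded by the analytic Jordan curve $\psi_f^{-1}(\Gamma)$. The map $\sigma$ is continuous on $\overline{\Omega}$, anti-holomorphic in $\Omega$, and the identity on $\partial\Omega$. Take a Riemann map $r:\D\to\Omega$, and extend it by
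\[ r(z):=\sigma\big(r(1/\overline{z})\big) \quad\textrm{for } z\in\D^*. \]
The two definitions have the same boundary values on $\T$, so $r$ is rational. It is univalent near $\overline{\D}$ because $\partial\Omega$ is an analytic Jordan curve, and $\sigma=\sigma_{r,\overline{\D}}$. A generic point of $\psi_f^{-1}(A)$ has $m$ preimages under $\sigma$. It therefore has $m$ preimages under $r$ in $\D^*$ and one in $\D$, so $\deg r=d$.

The set $\phi(K(p))\subset\Omega$ is invariant under $\sigma$, and by Proposition \ref{escape} the orbit of every other point meets the tile. Hence $K(\sigma)=\phi(K(p))$, which is connected and has connected complement. Since $\phi$ conjugates $p$ to $\sigma$ near $K(p)$, the critical values of $\sigma$ in $K(\sigma)$ are attracted to attracting cycles. Thus $\sigma\in\Sigma_d$.

Let $\psi_p$ be the restriction of $\phi^{-1}$ to $\phi(\C)$. Conditions (1), (2), (A) and (B) hold by construction. So does (\ref{match}), which gives (C) as before.

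\emph{Uniqueness.} Let $\sigma$ and $\tilde{\sigma}$ be matings of $p$ and $\sigma_f$, and mark the data of $\tilde{\sigma}$ with tildes. Put
\[ \alpha:=\psi_f^{-1}, \qquad \tilde{\alpha}:=\tilde{\psi}_f^{-1}, \qquad H:=\tilde{\psi}_p^{-1}\circ\psi_p. \]
Condition (C) for the two matings gives $H\circ\alpha=\tilde{\alpha}$ on $\T$. The M\"obius map $M$ of Proposition \ref{gluing} takes $T^0(\sigma)$ onto $T^0(\tilde{\sigma})$. It conjugates $\sigma$ to $\tilde{\sigma}$ on $K(\sigma)$ by (A), and on the rest of the domain of $\sigma$ by (B).
\end{proof}

\end{document}
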